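\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mass}{\operatorname{mass}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\LARGE\bf Explicit Retractions onto Cones over\\[4pt] Products of Grassmannian Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract.}
Jiao, Cui and Xin proved that the cone over a minimal product of Grassmannians $G(l,k;\F)$, $\F=\R,\mathbb C,\mathbb H$, is area-minimizing when its dimension is at least $8$. They obtained the same conclusion for twelve cones of dimension $7$, and for products of oriented real Grassmannians.

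We give a short, self-contained proof of all these results by writing down an area-nonincreasing retraction in closed form. In dimensions at least $8$ the verification comes down to completing one square. In dimension $7$, one polynomial inequality covers all the cones at once. No differential equation, numerical table, normal radius or computer calculation is needed.

\tableofcontents

\section{Introduction}

Let $M^n$ be a closed submanifold of a sphere centered at the origin of a Euclidean space. Write
\[
C=\{tp: t\ge0,\ p\in M\},\qquad C_r=\{tp: 0\le t\le r,\ p\in M\}.
\]
The cone $C$ is \emph{area-minimizing} if $C_1$ has least mass among compactly supported rectifiable chains with boundary $M$. We take coefficients in $\mathbb Z$ when $M$ is orientable and in $\mathbb Z_2$ otherwise. Our proof works for both.

The standard tool for such cones is the Curvature Criterion of Lawlor \cite{Law}. It produces an area-nonincreasing retraction onto $C$ from the solution of an ordinary differential equation. In practice one estimates the vanishing angle of this solution from Lawlor's numerical table, and compares it with the normal radius of the cone.

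Cones over a single Grassmannian were studied by Kerckhove \cite{Ker}, by Hirohashi, Kanno and Tasaki \cite{HKT}, by Kanno \cite{Kan}, and by Jiao and Cui \cite{JC}. For minimal products, Lawlor \cite{Law} settled the case of spheres. Ohno and Sakai \cite{OS} treated many $R$-spaces, Tang and Zhang \cite{TZ} treated isoparametric factors, and Zhang \cite{Zha} treated arbitrary factors in large dimension.

Products of Grassmannians are the subject of Jiao, Cui and Xin \cite{JCX}. In dimensions at least $8$, their proof combines Lawlor's criterion, his table and his comparison between dimensions with the curvature and normal radius computations of \cite{JC}. In dimension $7$ they solve five separate minimization problems with the help of \emph{Mathematica}. Our purpose is to replace all of this by one direct argument.

\medskip
\noindent{\bf Statement of Results.}
Embed $G(l,k;\F)$, $1\le l<k$, in the Hermitian matrices by $P\mapsto P-\frac lkI$, where $P$ is the orthogonal projector onto the given $l$-plane. The main theorem is the following \cite[Theorems 1.1 and 1.2]{JCX}.

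\begin{theorem}\label{main}
Let $\F_i\in\{\R,\mathbb C,\mathbb H\}$ and $d_i=\dim_\R\F_i$. If the cone over
$\prod_{i=1}^m\sqrt{d_ik_i}\,G(l_i,k_i;\F_i)$ has dimension greater than $7$, then it is area-minimizing.
\end{theorem}

In the critical dimension we have the following, which contains \cite[Theorem 1.3]{JCX}.

\begin{theorem}\label{seven}
Let $M$ be a six-dimensional minimal product of Grassmannians $G(l,k;\F)$ and round spheres. If no factor is a circle, then the cone over $M$ is area-minimizing.
\end{theorem}

The oriented case \cite[Theorem 1.5]{JCX} follows in the same way, and the different kinds of factors may be mixed.

\begin{theorem}\label{oriented}
The cone over a minimal product of two or more Pl\"ucker embedded oriented Grassmannians $\widetilde G(l,k;\R)$, $2\le l\le k-2$, is area-minimizing.

More generally, let $M$ be a minimal product whose factors are such oriented Grassmannians, Grassmannians $G(l,k;\F)$, or round spheres. If $\dim C>7$, or if $\dim C=7$ and no factor is a circle, then $C$ is area-minimizing.
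\end{theorem}

\begin{remark}
The shape of our retraction and the Jacobian inequality it must satisfy are due to Lawlor, as is the determinant bound $(1-\tau)e^\tau$ \cite[Corollary 1.3.4]{Law}. We reprove what we use. Retractions given by formulas appear for $R$-spaces in \cite{HKT,Kan,OS}. Closest to our choice of profile is the work of Cui \cite{Cui} on hypercones. He removes the normal radius condition by a rolling theorem, and finds a polynomial profile in dimension $24$, which he checks by computer.

Two things make the present proof short. First, all the geometry is contained in three conditions that pass immediately to products. Second, the profile can be chosen so that its contribution to the squared Jacobian is a perfect square, in every dimension at least $8$.
\end{remark}

The paper is organized as follows. Section 2 introduces the three conditions, checks them for Grassmannians, and constructs the retraction. Sections 3, 4 and 5 prove Theorems \ref{main}, \ref{seven} and \ref{oriented}, respectively.

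\section{Preliminaries}

\subsection{Minimal products}

We scale every $n$-dimensional link so that it lies in the sphere of radius $\sqrt n$. With this scaling, the minimal product is simply the Cartesian product.

Let $M^n$, $n\ge1$, be a closed submanifold of this sphere in a Euclidean space $V$. Denote by $N_pM$ its normal space in $V$, so that $p\in N_pM$, and by $h$ its second fundamental form in $V$. For $X\in N_pM$, the shape operator $A_X$ is given by $\ip{A_Xu}{u}=\ip{X}{h(u,u)}$, and $|A_X|$ is its Hilbert--Schmidt norm. For $p,q\in M$ we have
\begin{equation}\label{sphere}
A_p=-I,\qquad 2\ip{p}{p-q}=|q-p|^2 .
\end{equation}

\begin{definition}
We call $M$ \emph{$K$-admissible} if, for all $p,q\in M$ and $X\in N_pM$,
\begin{align}
\tr A_X&=-\ip Xp, \tag{A1}\label{A1}\\
|A_X|&\le|X|, \tag{A2}\label{A2}\\
2\ip{X}{q-p}&\le K\,|X|\,|q-p|^2. \tag{A3}\label{A3}
\end{align}
\end{definition}

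Condition \eqref{A1} says that $M$ is minimal in the sphere. Condition \eqref{A3} is Federer's inequality for sets of reach at least $1/K$ \cite{Fed59}, and takes the place of the normal radius. By \eqref{sphere}, the sphere $S^n(\sqrt n)$ itself is $n^{-1/2}$-admissible.

\begin{prop}\label{product}
A Cartesian product of $K$-admissible manifolds is $K$-admissible.
\end{prop}

\begin{proof}
The product lies in the sphere of the required radius. For $X=(X_1,\dots,X_m)$ we have $A_X=\bigoplus_i A_{X_i}$ and $|X_i|\le|X|$. Now sum \eqref{A1}, the square of \eqref{A2}, and \eqref{A3} over the factors.
\end{proof}

\subsection{The standard embedding of a Grassmannian}

Let $d=\dim_\R\F$. Give the Hermitian $k\times k$ matrices over $\F$ the inner product $\ip XY=dk\operatorname{Re}\tr(XY)$, and set
\[
M=\{P-\tfrac lkI:\ P^*=P=P^2,\ \tr P=l\}.
\]
Its points have squared length $dl(k-l)=\dim M$. The factor $dk$ accounts for the weights in Theorem \ref{main}: up to one overall dilation, the link there is a Cartesian product of such manifolds.

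\begin{prop}\label{grass}
$M$ is $\sqrt{2/(dk)}$-admissible.
\end{prop}

\begin{proof}
Unitary conjugation acts isometrically and is transitive on $M$, so take $p=P-\frac lkI$ with $P=\operatorname{diag}(I_l,0)$. Let the indices range over $a\le l<b$. The tangent vectors are the matrices $U=\left(\begin{smallmatrix}0&Z\\Z^*&0\end{smallmatrix}\right)$ with $Z=(z_{ab})$, and the normal vectors are the block diagonal matrices. After a conjugation fixing $P$, we may assume $X=\operatorname{diag}(\lambda_1,\dots,\lambda_k)$.

Differentiating $P^2=P$ twice along a curve with velocity $U$ gives $P''=P''P+PP''+2U^2$. The diagonal blocks of this equation show that $h(U,U)=\operatorname{diag}(-2ZZ^*,2Z^*Z)$. Hence
\[
\ip{A_XU}{U}=2dk\sum_{a,b}(\lambda_b-\lambda_a)|z_{ab}|^2,\qquad |U|^2=2dk\sum_{a,b}|z_{ab}|^2 .
\]
So the eigenvalues of $A_X$ are the numbers $\lambda_b-\lambda_a$, each repeated $d$ times. Their sum is $dl\sum_b\lambda_b-d(k-l)\sum_a\lambda_a=-\ip Xp$, which is \eqref{A1}. Condition \eqref{A2} follows from
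\[
|A_X|^2\le d\sum_{i<j}(\lambda_i-\lambda_j)^2\le dk\sum_i\lambda_i^2=|X|^2 .
\]

Finally, let $q=Q-\frac lkI\in M$. The diagonal entries of $Q$ lie in $[0,1]$ and have sum $l$. Put $\delta=\sum_a(1-Q_{aa})=\sum_bQ_{bb}$. Then $|q-p|^2=2dk\delta$, and
\[
2\ip X{q-p}=2dk\Big(\sum_b\lambda_bQ_{bb}-\sum_a\lambda_a(1-Q_{aa})\Big)
\le\max_{a,b}(\lambda_b-\lambda_a)\,|q-p|^2 .
\]
Since $(\lambda_b-\lambda_a)^2\le2(\lambda_a^2+\lambda_b^2)\le 2|X|^2/(dk)$, this gives \eqref{A3}.
\end{proof}

\subsection{An explicit retraction}

We use three standard facts about compactly supported rectifiable chains with coefficients in $\mathbb Z$ or $\mathbb Z_2$ \cite[Sections 4.1 and 4.2.26]{Fed69}. Push-forward by a locally Lipschitz map commutes with the boundary. The mass of the push-forward is at most the integral of the tangential Jacobian. A cycle of positive dimension is the boundary of its join with the origin.

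\begin{prop}\label{retraction}
Let $M^n$ be $K$-admissible. Fix $\mu>1$ and $\gamma>0$ with $\gamma\ge K^2-\frac1n$, and put
\begin{equation}\label{Phi}
\Phi(w)=(1-w)^{2\mu-2}\left[\Big(1-w+\frac{2\mu w}{n+1}\Big)^2+\frac{4\mu^2n\gamma\,w}{(n+1)^2}\right].
\end{equation}
Suppose that $\prod_{j=1}^n(1-x_j)^2\ge\Phi(w)$ whenever $0<w<1$ and the real numbers $x_j$ satisfy
\begin{equation}\label{constraints}
\sum_jx_j=0,\qquad \sum_jx_j^2\le\frac w\gamma,\qquad x_j\le\sqrt w .
\end{equation}
Then the cone over $M$ is area-minimizing.
\end{prop}

\begin{proof}
\emph{The map.} Let $p,q\in M$. By \eqref{A3}, the component of $q-p$ in $N_pM$ has length at most $\frac K2|q-p|^2$. By \eqref{sphere}, its component along $p$ has length $\frac1{2\sqrt n}|q-p|^2$. Pythagoras' theorem therefore gives, for $y\in N_pM$ orthogonal to $p$,
\begin{equation}\label{twopoint}
2\ip y{q-p}\le\sqrt\gamma\,|y|\,|q-p|^2,\qquad\text{and hence}\qquad A_y\le\sqrt\gamma\,|y|\,I
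\end{equation}
on letting $q\to p$.

Given $X\in V$, choose $p\in M$ maximizing $\ip X\cdot$. Then $X\in N_pM$, so
\[
X=sp+y,\qquad y\in N_pM,\quad y\perp p .
\]
Both $s=\frac1n\max_M\ip X\cdot$ and $|y|^2=|X|^2-ns^2$ are continuous functions of $X$. Thus $\Omega=\{\sqrt\gamma\,|y|<s\}$ is open. For $X\in\Omega$ and $q\in M$, \eqref{sphere} and \eqref{twopoint} give
\[
2\ip X{p-q}\ge(s-\sqrt\gamma\,|y|)\,|q-p|^2 .
\]
So the maximum point $p$ is unique and nondegenerate. By compactness and the implicit function theorem, it depends smoothly on $X\in\Omega$. On $\Omega$ define
\begin{equation}\label{Pi}
w=\frac{\gamma|y|^2}{s^2},\qquad \rho=s\,(1-w)^{\mu/(n+1)},\qquad \Pi(X)=\rho\,p ,
\end{equation}
and set $\rho=0$, $\Pi=0$ outside $\Omega$. Then $\rho$ is continuous on $V$, and $\Pi:V\to C$ is the identity on $C$.

\smallskip
\emph{Its Jacobian.} We work on $\Omega$. Since $X$ is normal at $p(X)$ and $-A_X=sI-A_y$, the Weingarten formula gives
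\[
Dp(v)=(sI-A_y)^{-1}v^\top,
\]
where $v^\top$ is the component of $v$ in $T_pM$. Differentiating $ns=\ip Xp$ and $|y|^2=|X|^2-ns^2$ gives $\nabla s=p/n$ and $\nabla|y|^2=2y$. Consequently
\[
\rho^n\nabla\rho=s^n(1-w)^{\mu-1}\left[\Big(1-w+\frac{2\mu w}{n+1}\Big)\frac pn-\frac{2\mu\gamma}{n+1}\,\frac ys\right]\in N_pM .
\]
It follows that $D\Pi$ maps $T_pM$ to itself by $\rho(sI-A_y)^{-1}$, and maps $N_pM$ to the line $\R p$ by $v\mapsto\ip{\nabla\rho}{v}p$. Hence it multiplies $(n+1)$-dimensional volumes by at most
\[
J=\frac{\sqrt n\,|\nabla\rho|\,\rho^n}{\det(sI-A_y)}=\frac{\sqrt{\Phi(w)}}{\prod_j(1-x_j)},
\]
where the $x_j$ are the eigenvalues of $A_y/s$. These satisfy \eqref{constraints}, by \eqref{A1}, \eqref{A2} and \eqref{twopoint}. So $J\le1$ when $w>0$, and clearly $J=1$ when $w=0$.

\smallskip
\emph{Comparison of areas.} The map $\Pi$ need not be Lipschitz at $\partial\Omega$, so we truncate it. For $0<\varepsilon<1$, let $\Pi_\varepsilon=(\rho-\varepsilon)p$ where $\rho>\varepsilon$, and $\Pi_\varepsilon=0$ elsewhere. This map is locally Lipschitz on $V$, because $\{\rho\ge\varepsilon\}$ is a closed set contained in $\Omega$. It is constant where $\rho\le\varepsilon$, and elsewhere its Jacobian is at most $(1-\varepsilon/\rho)^nJ\le1$. So it does not increase mass.

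Let $\Sigma$ be a competitor with boundary $M$. On $M$, the map $\Pi_\varepsilon$ is multiplication by $1-\varepsilon$. Hence $(\Pi_\varepsilon)_\#\Sigma-C_{1-\varepsilon}$ is a compactly supported $(n+1)$-cycle in $C$. Its join with the origin is a rectifiable $(n+2)$-chain carried by the $(n+1)$-dimensional set $C$, and is therefore zero. So the cycle is zero as well, and
\[
\mass\Sigma\ge\mass C_{1-\varepsilon}=(1-\varepsilon)^{n+1}\mass C_1 .
\]
Let $\varepsilon\to0$.
\end{proof}

The following lemma supplies the lower bounds for the product.

\begin{lemma}\label{det}
If $0<\zeta<1$, $z_j\le\zeta$ for all $j$, and $\sum_jz_j^2\le c\,\zeta^2$, then
\[
\prod_j(1-z_j)e^{z_j}\ge\big((1-\zeta)e^\zeta\big)^c .
\]
\end{lemma}

\begin{proof}
For $z<1$ we have $\log(1-z)+z=-z^2\psi(z)$, where $\psi(z)=\int_0^1\frac{u\,du}{1-zu}$ is positive and increasing. Hence $\sum_jz_j^2\psi(z_j)\le c\,\zeta^2\psi(\zeta)$, which is the assertion.
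\end{proof}

\section{Cones of dimension at least $8$}

\begin{theorem}\label{high}
If $M^n$ is $1$-admissible and $n\ge7$, then the cone over $M$ is area-minimizing.
\end{theorem}

\begin{proof}
In Proposition \ref{retraction} take
\[
\mu=2,\qquad \gamma=\frac{(n+1)(n-3)}{4n}=\frac14\Big(n-2-\frac3n\Big)\ge\frac87 ,
\]
and put $\theta=\frac{n-3}{n+1}\ge\frac12$. The bracket in \eqref{Phi} becomes $(1-\theta w)^2+4\theta w=(1+\theta w)^2$. Write $w=\gamma\tau^2$, so that $0<\tau<1$. Since $(1-\theta)\gamma=1-\frac3n\ge\frac47$ and $\theta\gamma^2\ge\frac{32}{49}>\frac59$,
\[
\sqrt{\Phi(w)}=(1-w)(1+\theta w)=1-(1-\theta)\gamma\tau^2-\theta\gamma^2\tau^4\le1-\frac47\tau^2-\frac59\tau^4 .
\]
On the other hand, \eqref{constraints} gives $\sum x_j=0$ and $\sum x_j^2\le\tau^2$, and in particular $x_j\le\tau$. By Lemma \ref{det} with $\zeta=\tau$ and $c=1$,
\begin{align*}
\prod_j(1-x_j)\ge(1-\tau)e^\tau&\ge(1-\tau)\Big(1+\tau+\frac{\tau^2}2+\frac{\tau^3}6\Big)\\
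&=1-\frac47\tau^2-\frac59\tau^4+\frac{\tau^2}{14}\Big(1-\frac73\tau\Big)^2\ge\sqrt{\Phi(w)} .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $d_ik_i\ge2$, every factor is $1$-admissible by Proposition \ref{grass}. So is the product, by Proposition \ref{product}. Apply Theorem \ref{high}.
\end{proof}

\section{Cones of dimension $7$}

Here the bound $x_j\le\sqrt w$ in \eqref{constraints} becomes essential. We bring it in by shifting the variables before applying Lemma \ref{det}. This amounts to the tangent parabola argument familiar from Bennett's inequality \cite{Ben}.

\begin{theorem}\label{critical}
If $M^6$ is $\sqrt{2/3}$-admissible, then the cone over $M$ is area-minimizing.
\end{theorem}

\begin{proof}
In Proposition \ref{retraction} take $\mu=3$ and $\gamma=\frac23-\frac16=\frac12$. Write $w=\sigma^2$ with $0<\sigma<1$. Then
\[
49\,\Phi(w)=(1-\sigma^2)^4(49+94\sigma^2+\sigma^4),
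\]
and \eqref{constraints} reads $\sum x_j=0$, $\sum x_j^2\le2\sigma^2$, $x_j\le\sigma$. The six numbers
\[
z_j=\frac{3x_j+\sigma}{3+\sigma}\le\zeta:=\frac{4\sigma}{3+\sigma}<1
\]
satisfy $\sum z_j=\frac32\zeta$ and $\sum z_j^2\le\frac32\zeta^2$. So Lemma \ref{det} gives $\prod(1-z_j)\ge(1-\zeta)^{3/2}$. Since $1-z_j=\frac{1-x_j}{1+\sigma/3}$ and $1-\zeta=\frac{1-\sigma}{1+\sigma/3}$, this says that
\[
\prod_j(1-x_j)^2\ge(1-\sigma)^3\Big(1+\frac\sigma3\Big)^9 .
\]
After cancelling $(1-\sigma)^3$, it remains to prove
\begin{equation}\label{poly}
49\Big(1+\frac\sigma3\Big)^9\ge(1-\sigma)(1+\sigma)^4(49+94\sigma^2+\sigma^4).
\end{equation}
By the binomial theorem, the left side is at least $49+147\sigma+196\sigma^2+152\sigma^3+76\sigma^4$. The right side equals
\[
49+147\sigma+192\sigma^2+184\sigma^3+42\sigma^4-234\sigma^5-(280\sigma^6+96\sigma^7+3\sigma^8+\sigma^9).
\]
So the difference is at least $\sigma^2$ times
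\[
4-32\sigma+34\sigma^2+234\sigma^3=4(1-5\sigma)^2+2\sigma(4-33\sigma+117\sigma^2).
\]
This is positive, because $33^2<16\cdot117$. Hence \eqref{poly} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{seven}]
Every Grassmannian other than the circle $\R P^1$ has $dk\ge3$, and so is $\sqrt{2/3}$-admissible by Proposition \ref{grass}. Every sphere of dimension at least $2$ is $\sqrt{2/3}$-admissible too. Apply Proposition \ref{product} and Theorem \ref{critical}.
\end{proof}

\begin{remark}
Theorem \ref{seven} includes the twelve links of \cite[Theorem 1.3]{JCX}:
\begin{gather*}
(\R P^2)^3,\quad \R P^2\times G(2,4;\R),\quad \R P^2\times\R P^4,\quad \R P^3\times\R P^3,\quad \R P^2\times\mathbb CP^2,\\
S^2\times S^2\times\R P^2,\quad S^2\times\R P^2\times\R P^2,\quad S^2\times\mathbb CP^2,\quad S^2\times\R P^4,\\
S^2\times G(2,4;\R),\quad S^4\times\R P^2,\quad S^3\times\R P^3 .
\end{gather*}
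\end{remark}

\section{The Pl\"ucker embedding and products of oriented Grassmannians}

Let $2\le l\le k-2$ and $n=l(k-l)\ge4$. The Pl\"ucker embedding identifies $\widetilde G=\widetilde G(l,k;\R)$ with the set of unit simple vectors in $\Lambda^l\R^k$.

\begin{prop}\label{plucker}
$M=\sqrt n\,\widetilde G$ is $(2/\sqrt n)$-admissible.
\end{prop}

\begin{proof}
By homogeneity we work at $\xi=e_1\wedge\dots\wedge e_l$, with indices $a,b\le l<\alpha,\beta$. Let $\xi_a^\alpha$ be obtained from $\xi$ by replacing $e_a$ with $e_\alpha$, and let $\xi_{ab}^{\alpha\beta}$ be obtained by also replacing $e_b$ with $e_\beta$. For a matrix $Z=(z_{a\alpha})$ put
\begin{align*}
\xi(Z)&=\bigwedge_{a}\Big(e_a+\sum_\alpha z_{a\alpha}e_\alpha\Big)\\
&=\xi+\sum_{a,\alpha}z_{a\alpha}\xi_a^\alpha+\sum_{a<b,\ \alpha<\beta}(z_{a\alpha}z_{b\beta}-z_{a\beta}z_{b\alpha})\,\xi_{ab}^{\alpha\beta}+\cdots ,
\end{align*}
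where the omitted terms involve three or more replacements. The vectors $\xi(Z)/|\xi(Z)|$ parametrize the points $\eta\in\widetilde G$ with $\ip\xi\eta>0$. In particular, the $\xi_a^\alpha$ form an orthonormal basis of $T_\xi\widetilde G$.

Let $y$ be a normal vector orthogonal to $\xi$. By the expansion above, the second fundamental form of $\widetilde G$ in the direction $y$ is the quadratic form
\[
2\sum_{a<b,\ \alpha<\beta}\ip{y}{\xi_{ab}^{\alpha\beta}}\,(z_{a\alpha}z_{b\beta}-z_{a\beta}z_{b\alpha}).
\]
Its matrix has zero diagonal, and each coefficient $\ip{y}{\xi_{ab}^{\alpha\beta}}$ fills four entries, up to sign. After dilating by $\sqrt n$ we get $\tr A_y=0$ and $|A_y|^2\le\frac4n|y|^2\le|y|^2$. Since $A_{sp+y}=-sI+A_y$, conditions \eqref{A1} and \eqref{A2} follow.

For \eqref{A3}, let $\eta\in\widetilde G$, let $c=\ip\xi\eta$, and let $v$ be the normal component of $\eta-\xi$. In view of the dilation, it suffices to show that
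\[
|v|\le|\eta-\xi|^2=2(1-c).
\]
If $c\le0$, this is clear, since $|\eta-\xi|\ge1$. If $c>0$, then $\eta=c\,\xi(Z)$ for some $Z$, and $c^{-2}=\det(I+ZZ^T)\le e^{|Z|^2}$. Hence $|Z|^2\ge-2\log c\ge2(1-c)$. The tangential component of $\eta-\xi$ has length $c|Z|$, so
\[
|v|^2=2(1-c)-c^2|Z|^2\le2(1-c)(1-c^2)\le4(1-c)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{oriented}]
All the listed factors are $1$-admissible, so Proposition \ref{product} and Theorem \ref{high} settle the case $\dim C>7$. This includes the first assertion, since two oriented factors already give $\dim M\ge8$.

Now let $\dim C=7$. An oriented factor other than $\widetilde G(2,4;\R)$ has dimension at least $6$, so it is $\sqrt{2/3}$-admissible by Proposition \ref{plucker}. A $2$-vector in $\R^4$ is simple exactly when its self-dual and anti-self-dual parts have equal length, so $2\,\widetilde G(2,4;\R)=S^2(\sqrt2)\times S^2(\sqrt2)$. Thus every factor other than a circle is $\sqrt{2/3}$-admissible, and Proposition \ref{product} and Theorem \ref{critical} apply.
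\end{proof}

\begin{remark}
Circles cannot be allowed in general in dimension $7$, because the cone over $S^1\times S^5$ is not area-minimizing (see \cite{Law}). The argument above does not decide the other seven-dimensional cones with a circle factor, or the cones of smaller dimension. These are also left open in \cite{JCX}.
\end{remark}

\end{document}
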